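\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}

\title{Degenerate modules and the classification of M2-M5 junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine which $\cW_\infty$ modules can appear at a gauge-invariant junction of a stack of M5 branes with two arbitrary stacks of M2 branes, for generic $\Omega$ deformation. Outside an explicit set of resonant M5 charges, a simple module supports a junction if and only if it is a degenerate module labelled by six Young diagrams, whose sizes count the M2 branes ending from either side. At resonant charges we obtain a finite list of candidates. We also prove the conjecture of Gaiotto and Rap\v{c}\'ak that their box-counting modules factor through the Calogero algebras $A_{n_1,n_2,n_3}$, and show that these algebras have no other highest weight modules.}

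\begin{document}
\maketitle

\section{Introduction}

An M2 brane can end on an M5 brane or pass through it. After an $\Omega$ deformation, both possibilities become statements in representation theory. In Costello's twisted M-theory \cite{Cos1,Cos2}, operators on M2 branes are governed by an associative algebra $A$, and operators on M5 branes by the vertex algebra $\cW_\infty$. Gaiotto and Rap\v{c}\'ak \cite{GR} expressed the gauge invariance of a junction as an intertwining equation and solved it in several cases. The Miura operator describes a crossing, and degenerate fields describe endpoints.

This picture has since been confirmed and extended. The coproducts entering the equation were checked perturbatively in \cite{OZ}. They were constructed rigorously in \cite{GRZ}, together with matrix versions of the Miura intertwiners. Miura operators were interpreted as R-matrices in \cite{HJ,IJZ} and derived from noncommutative instantons in \cite{Tam}.

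These works construct solutions. To our knowledge the converse question has remained open: which $\cW_\infty$ modules can appear at a junction at all? We answer it for arbitrary M2 stacks on both sides, at every M5 charge outside an explicit resonant set.

\subsection{The setup}

Let $\ep_1+\ep_2+\ep_3=0$ and $\sigma_3=\ep_1\ep_2\ep_3\neq0$. We assume throughout that $\ep_2/\ep_1$ is neither rational nor quadratic. Equivalently, the three numbers $1/\ep_a$ are linearly independent over $\mathbb{Q}$. In particular $\Lambda=\Z\ep_1+\Z\ep_2$ has rank two.

A stack of M2 branes is labelled by $n=(n_1,n_2,n_3)$. It contains $\|n\|=n_1+n_2+n_3$ branes, with orientations $a_i\in\{1,2,3\}$. Its algebra $A_n$ is the image of $A$ in the Calogero representation of \cite{GR},
\begin{equation}\label{calogero}
t_{0,m}\to\sum_i\frac{y_i^m}{\ep_{a_i}},\qquad
t_{2,0}\to\sum_i\ep_{a_i}\partial_{y_i}^2+\sum_{i<j}\frac{2\sigma_3}{\ep_{a_i}\ep_{a_j}(y_i-y_j)^2}.
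\end{equation}
We write $\delta_a$ for a single brane of orientation $a$.

The M5 charge is a number $c=\sigma_3\psi_0$. A stack $(N_1,N_2,N_3)$ has $c=-\sum_aN_a\ep_a$, but we allow any $c\in\C$. As in \cite{GR}, we regard a $\cW_\infty$ module as a module $V=\bigoplus_{d\ge0}V_d$ for the affine Yangian $Y_c$, with finite-dimensional $V_d$. A \emph{primary} is a vector killed by the lowering generators $f_j$. Its \emph{weight} is the eigenvalue of the Cartan current $\psi(z)$. The simple module of highest weight $\psi_V$ is denoted $L(\psi_V)$. We place the origin of $z$ so that the vacuum has weight $z/(z-c)$.

A \emph{junction} between a left stack $n$ and a right stack $n'$ consists of an $A_n$-$A_{n'}$ bimodule $B$ and an element $O\in\prod_dB\otimes V_d$ such that
\begin{equation}\label{junction}
\Delta(t)\,O=O\,t\qquad\text{for all }t\in A.
\end{equation}
Here $\Delta$ is the mixed coproduct. In terms of the modes $J_m$ of the spin one current,
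\begin{align}\label{mixed}
\Delta t_{0,m}&=t_{0,m}\otimes1+1\otimes J_m,\nonumber\\
\Delta t_{2,0}&=t_{2,0}\otimes1+1\otimes t_{2,0}+2\sigma_3\sum_{m\ge1}m\,t_{0,m-1}\otimes J_{-m-1}.
\end{align}
We assume nothing about $B$. Differential operators, pseudo-differential operators and integral kernels are all allowed. We say that $V$ \emph{supports a junction} if \eqref{junction} has a non-zero solution for some $B$.

\subsection{The selection rule}

Let $\lambda=(\lambda^1,\lambda^2,\lambda^3)$ be a triple of Young diagrams, with sizes $|\lambda|=(|\lambda^1|,|\lambda^2|,|\lambda^3|)$ and total size $\|\lambda\|$. Let $I_\lambda\subset\C[X_1,X_2,X_3]$ be the monomial ideal whose complement is the union of three half-infinite cylinders along the axes, with cross-sections $\lambda^a$. Put $\deg X_a=\ep_a$ and define
\begin{equation}\label{weights}
\phi(z)=\prod_{a=1}^3\frac{z+\ep_a}{z-\ep_a},\qquad
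H_\lambda(z)=z\prod_{X^{\mathbf b}\notin I_\lambda}\phi(z+\deg X^{\mathbf b}),\qquad
\psi_{\lambda;\mu}(z)=-\frac{H_\lambda(z)}{H_\mu(c-z)}.
\end{equation}
The product over each infinite row telescopes, so these functions are rational. The modules $L(\psi_{\lambda;\mu})$ are the degenerate modules of \cite{GR}, with anti-fundamental asymptotics $\lambda$ and fundamental asymptotics $\mu$.

If $c=-\sum_aN_a\ep_a$ with integer $N_a$, let $\operatorname{gap}(c)$ be the largest $N_a$ minus the second largest. If $c\notin\Lambda$, put $\operatorname{gap}(c)=\infty$. We call $c$ \emph{resonant} for $(n,n')$ if
\begin{equation}\label{resonant}
n\neq0,\qquad n'\neq0,\qquad\operatorname{gap}(c)<\|n\|+2\|n'\|.
\end{equation}
Thus no charge is resonant for endpoints, and a sufficiently large stack of parallel M5 branes is not resonant for given $n,n'$.

\begin{theorem}\label{main}
Fix $n$, $n'$ and $c$.
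\begin{enumerate}
\item[(a)] The lowest non-zero component of a junction involves only primaries. Each of their weights has the form $\psi_{\lambda;\mu}(z)\prod_{x\in\pi}\phi(z-x)$, where
\begin{equation}\label{sizes}
|\lambda|=n'-k,\qquad|\mu|=n-k\qquad\text{for some }k\in\Z_{\ge0}^3.
\end{equation}
The finite multiset $\pi$ belongs to a finite list depending only on $n,n',c$.
\item[(b)] If $c$ is not resonant, then $\pi$ is empty. In this case $L(\psi_V)$ supports a junction if and only if $\psi_V=\psi_{\lambda;\mu}$ for some $\lambda,\mu$ obeying \eqref{sizes}.
\item[(c)] If $n=0$ or $n'=0$, each of these modules supports a junction with simple $B$. Every other non-zero junction in the same module is its image under an embedding of $B$.
\end{enumerate}
\end{theorem}

The vector $k$ counts the M2 branes that pass through, and each remaining brane contributes one box. Degenerate modules are therefore characterized by the M2-M5 intersection. The theorem applies in particular to modules of the corner algebras $\cW_{N_1,N_2,N_3}$.

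At resonant charges we only obtain the necessary condition (a). Section~\ref{examples} gives an example in which $\pi$ is not empty, so some restriction on $c$ in (b) is unavoidable.

\subsection{Modules for M2 branes}

Let $M_\lambda$ be the $A$-submodule generated by the top vector of $L(\psi_{\lambda;\emptyset})$. It is simple, because $A$ contains every $f_j$. This is the module to which \cite{GR} attach Pandharipande-Thomas box configurations; see also \cite{KNo}. Gaiotto and Rap\v{c}\'ak conjectured that the action of $A$ on it factors through $A_{|\lambda|}$, and checked examples. We prove this and its converse.

\begin{theorem}\label{M2}
Every highest weight module of $A_n$ is simple. These modules are exactly the $M_\lambda$ with $|\lambda|=n$, and they are pairwise non-isomorphic.
\end{theorem}

For branes of one orientation, $A_n$ is a spherical Cherednik algebra, and the labelling by one Young diagram is classical \cite{BEG}. The operators \eqref{calogero} with three orientations were related to ideals of Cherednik algebras in \cite{BC}. Our proof uses neither result, and it does not use the box-counting rules.

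\subsection{Structure of the paper}

Section~\ref{currents} describes $A_n$ in terms of Yangian currents. Section~\ref{modules} proves Theorem~\ref{M2} by translating a highest weight into a monomial curve in $\C^3$. Section~\ref{junctions} proves Theorem~\ref{main} and gives examples. Section~\ref{future} lists open questions, and Appendix~\ref{app} contains the coproduct computation.

\section{Currents and the Calogero representations}\label{currents}

\subsection{The shifted Yangian}

The algebra $Y_c$ is generated by the modes of $e(z)=\sum_{j\ge0}e_jz^{-j-1}$, $f(z)=\sum_{j\ge0}f_jz^{-j-1}$ and $\psi(z)=1+\sigma_3\sum_{j\ge0}\psi_jz^{-j-1}$. For a polynomial $g(w)=\sum g_jw^j$ we write $e[g]=\sum g_je_j$, and similarly for other currents. The symbol $\oint$ extracts the coefficient of $z^{-1}$ at infinity. We use three known facts.
\begin{itemize}
\item $Y_c$ has a triangular decomposition into the subalgebras generated by $e$, $\psi$ and $f$, in either order \cite{Tsy}. The last subalgebra is denoted $Y^-$.
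\item $A$ is the 1-shifted affine Yangian \cite{KN,RSYZ,GRZ}. It is the subalgebra of $Y_c$ generated by $E[g]=e[(w-c)g]$, $F[g]=f[g]$ and $H(z)=(z-c)\psi(z)=z+O(z^{-1})$. It is spanned by $A^{\ge0}Y^-$, where $A^{\ge0}$ is generated by $E$ and $H$.
\item The adjoint action of $t_{2,0},t_{1,1},t_{0,2}$ on $A$ integrates to an action of $SL_2$ \cite{GRZ}.
\end{itemize}
We give $E$ and $e$ degree $1$, and $F$ and $f$ degree $-1$. The modes of $H$ generate a commutative algebra $\Gamma$. The only other relations we need are
\begin{gather}
H(z)E[g]=E[g\,\phi(z-w)]H(z),\qquad F[g]H(z)=H(z)F[g\,\phi(z-w)],\nonumber\\
\big[E[g],F[g']\big]=\sigma_3^{-1}\oint g(z)g'(z)H(z).\label{rel}
\end{gather}
They also hold for $e,f,\psi$. By \eqref{weights}, $M_\lambda$ has highest weight $H_\lambda$.

Translating $z$ gives a presentation of $A$ with $H(z)=z-c+O(z^{-1})$, which we call \emph{centred at $c$}. At a junction we centre the right line at $0$ and the left line at $c$. Appendix~\ref{app} shows that the mixed coproduct then reads
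\begin{align}\label{tri}
\Delta E[g]&=E[g]\otimes1+\oint g(z)H(z)\otimes e(z)+(\ge2),\nonumber\\
\Delta F[g]&=1\otimes f[g]+\oint g(z)F(z)\otimes\psi(z)+(\ge1),\\
\Delta H(z)&=H(z)\otimes\psi(z)+(\ge1).\nonumber
\end{align}
The symbol $(\ge j)$ stands for terms whose second factor has degree at least $j$.

The relations \eqref{rel} have two useful symmetries. The anti-automorphism $E\leftrightarrow F$, which fixes $H$, turns right modules into left modules. The reflection
\begin{equation}\label{reflect}
H(z)\to-H(c-z),\qquad E[g(w)]\to-F[g(c-w)],\qquad F[g(w)]\to E[g(c-w)]
\end{equation}
exchanges highest weight modules centred at $0$ and lowest weight modules centred at $c$.

\subsection{Adding a box at a given position}\label{local}

We will sometimes extend scalars to an algebraically closed field $K\supset\C$. Call a module \emph{admissible} if every vector lies in a finite-dimensional $\Gamma$-stable subspace. Its weights are the eigenvalues of $H(z)$. On such modules the currents split into local pieces, as for ordinary Yangians \cite{GTL}.

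Expanding \eqref{rel} to order $z^{-3}$ gives an element $D\in\Gamma$ with $[D,E[g]]=E[wg]$ and $[D,F[g]]=-F[wg]$. Thus $E[g]=g(\ad D)E[1]$. On a finite-dimensional $\Gamma$-stable subspace, this depends on finitely many Taylor coefficients of $g$ at finitely many points. We can therefore write
\begin{equation}
E[g]=\sum_{x\in K}E_x[g],\qquad F[g]=\sum_{x\in K}F_x[g],
\end{equation}
where $E_x$ and $F_x$ involve only the expansion of $g$ at $x$. On any finite set of vectors, $E_x[g]$ agrees with $E[\tilde g]$ for a suitable polynomial $\tilde g$.

By \eqref{rel}, $E_x$ multiplies the weight by $\phi_x=\phi(z-x)$ and $F_x$ divides it by $\phi_x$. The last relation in \eqref{rel} shows that $H(z)v$ is rational in $z$ for each vector $v$, and that
\begin{equation}\label{EF}
\big[E_x[g],F_u[g']\big]=\delta_{xu}\,\sigma_3^{-1}\Res_{z=x}g(z)g'(z)H(z).
\end{equation}

\subsection{Rays}

Let $[x]$ be the indicator function of $x\in K$, and let $q_a$ send $[x]$ to $[x+\ep_a]$. The divisor of $\phi_x$ is $\Pi[x]$, where $\Pi=(1-q_1)(1-q_2)(1-q_3)$. A \emph{ray} of direction $a$ is a function $r_{a,x}=\sum_{j\ge1}[x-j\ep_a]$. Then $\Pi r_{a,x}$ is the divisor of $\Psi_a(z-x)$, where
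\begin{equation}
\Psi_1(z)=\frac{(z-\ep_2)(z-\ep_3)}{z(z+\ep_1)}
\end{equation}
and $\Psi_2,\Psi_3$ are obtained by permuting indices.

Any finite signed sum $h$ of points and rays thus defines a rational function $\phi^h=1+O(z^{-2})$ with divisor $\Pi h$. This function determines $h$. Indeed, such sums vanish far in the direction $+\ep_a$ along every line, so each factor $1-q_a$ is injective on them.

An \emph{$n$-configuration} is a sum $h$ of rays, with $n_a$ rays of direction $a$. We call $z\phi^h$ an \emph{$n$-particle weight}, or $(z-c)\phi^h$ if the centre is $c$. The values of $h$ far back along a line tell us how many rays lie on it. Two configurations that differ by finitely many points therefore use the same lines. Since $\Psi_a(-z)=\Psi_a(z-\ep_a)$, the reflection \eqref{reflect} preserves the class of $n$-particle weights.

\subsection{Adding an M2 brane}

The vector representation $V_a(s)$ of $Y_0$ \cite{FFJMM,Tsy} has a basis $v_x$, with $x\in s+\Z\ep_a$, on which
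\begin{equation}
e[g]v_x=\frac{g(x)}{\ep_a}v_{x+\ep_a},\qquad f[g]v_{x+\ep_a}=-\frac{g(x)}{\ep_a}v_x,\qquad\psi(z)v_x=\Psi_a(z-x)v_x.
\end{equation}
With $v_x=y^{-x/\ep_a}$ one finds $J_m=y^m/\ep_a$ and $t_{2,0}=\ep_a\partial_y^2$. Substituting these and \eqref{calogero} into \eqref{mixed} gives the Calogero representation for $n+\delta_a$, expanded at $y=\infty$.

So if $M$ is an $A_n$-module, the tensor product $M\widehat\otimes V_a(s)$, completed in powers of $y^{-1}$, is an $A_{n+\delta_a}$-module. It is faithful if $M$ is. For generic $s$ it can be put in the familiar form of a Drinfeld tensor product.

\begin{lemma}\label{spectator}
Let $M$ be an admissible $A_n$-module of countable dimension. For all but countably many $s$, the module $M\widehat\otimes V_a(s)$ has a dense admissible submodule $M[a,s]=\bigoplus_xM^{(x)}$. Each $M^{(x)}$ is a copy of $M$, and
\begin{align}\label{drinfeld}
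H(z)\,m^{(x)}&=\Psi_a(z-x)\,(H(z)m)^{(x)},\nonumber\\
E[g]\,m^{(x)}&=(E[g]m)^{(x)}+\ep_a^{-1}g(x)\,(H(x)m)^{(x+\ep_a)}.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{tri}, $D$ is triangular with respect to the layers $M\otimes v_x$. On the layer $x$ it acts as $D+d(x)$, where $d(x+\ep_a)-d(x)=x$. Choose $s$ so that different layers share no eigenvalue, and so that no weight of $M$ has a zero or pole in $s+\Lambda$. Then $E_u$ and $F_u$ vanish on $M$ for $u\in s+\Lambda$. By \eqref{EF}, $H(z)m$ is regular there.

In each finite truncation, project $m\otimes v_x$ onto the eigenvalues of $D$ belonging to the layer $x$. This defines
\[
m^{(x)}=m\otimes v_x+m_1\otimes v_{x+\ep_a}+\cdots,
\]
with $m_1$ linear in $m$. Since $\Gamma$ commutes with $D$, the first formula in \eqref{drinfeld} follows. Every vector is a unique convergent sum of such elements.

The component of $E[g]$ from $M^{(x)}$ to $M^{(x')}$ splits into local pieces as in Section~\ref{local}. A piece at $u$ can be non-zero only if $\chi'\Psi_a(z-x')=\chi\Psi_a(z-x)\phi_u$ for weights $\chi,\chi'$ of $M$. Comparing divisors on $s+\Lambda$ gives either $x'=x$, or $x'=x+\ep_a$ and $u=x$. In the same way $F$ maps $M^{(x)}$ to $M^{(x)}\oplus M^{(x-\ep_a)}$. Hence $M[a,s]$ is a submodule.

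The coefficient of $v_x$ in $E[g]m^{(x)}$ gives the first term of the second formula. Call the other component $T[g]m$. The coefficient of $v_{x+\ep_a}$ gives
\[
(E[g]m)_1+T[g]m=E[g]m_1+\ep_a^{-1}\oint\frac{g(z)H(z)m}{z-x}.
\]
As $T[g]$ depends only on the expansion of $g$ at $x$, we may take $g$ to vanish to high order at all other contributing points. This leaves $T[g]m=\ep_a^{-1}g(x)H(x)m$.
\end{proof}

\subsection{The Cartan subalgebra of $A_n$}

\begin{lemma}\label{cartan}
The image $\Gamma_n$ of $\Gamma$ in $A_n$ is finitely generated, and every character $\Gamma_n\to K$ is an $n$-particle weight. A left or right module for $A_n\otimes K$ that is generated by a $\Gamma$-eigenvector is admissible.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{spectator} repeatedly, starting from the trivial module. We obtain a faithful $A_n$-module with a basis labelled by a Zariski dense set of tuples $(x_i)$. On it $H(z)$ is diagonal, with eigenvalues $z\prod_i\Psi_{a_i}(z-x_i)$. So $\Gamma_n\subset\C[x_1,\dots,x_{\|n\|}]$ is generated by the coefficients of $\sum_i\log\Psi_{a_i}(z-x_i)$.

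The coefficient of $z^{-j-2}$ has leading term $\sigma_3(j+1)\sum_ix_i^j/\ep_{a_i}$. We now argue as in \cite{SeVe}. No non-empty partial sum of the $1/\ep_{a_i}$ vanishes. By the Vandermonde determinant, the leading terms with $j\ge1$ therefore have no common zero except the origin. Hence $\C[x_i]$ is a finite $\Gamma_n$-module. It follows that $\Gamma_n$ is finitely generated and that its characters extend to $\C[x_i]$.

There is also a monic polynomial $\sum_jP_jw^j$ over $\Gamma_n$ that vanishes at all $x_i$ and $x_i-\ep_{a_i}$. In our faithful module, each matrix element of $E[g]$ or $F[g]$ is proportional to the value of $g$ at one of these points. Thus
\[
\sum_jE[w^jg]P_j=\sum_jP_jE[w^jg]=0
\]
in $A_n$, and likewise for $F$. If $U$ is finite-dimensional and $\Gamma$-stable, the span of all $E[g]U$ is therefore finite-dimensional. It is $\Gamma$-stable by \eqref{rel}. The same holds for $F$ and for right modules, which proves admissibility.
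\end{proof}

\section{Highest weight modules and monomial curves}\label{modules}

Adding the boxes of $\lambda$ one at a time splits the monomials outside $I_\lambda$ into rows $X^{\mathbf m}X_a^j$, $j\ge0$. There are $|\lambda^a|$ rows of direction $a$, and every exponent of each starting monomial $X^{\mathbf m}$ is less than $\|\lambda\|$. Therefore
\begin{equation}
H_\lambda=z\phi^{h_\lambda},\qquad h_\lambda=\sum_{\rm rows}r_{a,\,\ep_a-\deg X^{\mathbf m}},
\end{equation}
and $h_\lambda$ is a $|\lambda|$-configuration. The numbers of rays on the lines of direction $a$ are the lengths of the diagonals of $\lambda^a$. So the lines of $h_\lambda$ determine $\lambda$.

Multiplying the Hilbert series of $I_\lambda$ by $\prod_a(1-X_a)$ gives
\begin{equation}\label{divisor}
\operatorname{div}H_\lambda=[0]+\Pi h_\lambda=\sum_{\mathbf b\in\Z^3}\ \sum_{S\subset\{1,2,3\}}(-1)^{|S|}\,\mathbf 1_{I_\lambda}\Big(X^{\mathbf b}\Big/\prod_{a\in S}X_a\Big)\,[-\deg X^{\mathbf b}].
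\end{equation}
Equivalently, this is the alternating sum of the points $[-\deg]$ over the generators of a minimal graded free resolution of $I_\lambda$.

\subsection{Adding a row}

We show by induction that $M_\lambda$ is an admissible $A_{|\lambda|}$-module. For $\lambda=\emptyset$ it is the trivial module. An admissible highest weight module has finite-dimensional graded pieces, by Section~\ref{local}.

Add a box to $\lambda$, say to $\lambda^1$, and call the result $\lambda^+$. This removes a row $X^{\mathbf m}X_1^j$ from $I_\lambda$. With $x_0=-\deg X^{\mathbf m}$ we have $H_{\lambda^+}=H_\lambda\Psi_1(z-x_0-\ep_1)$.

The inner sum in \eqref{divisor} vanishes unless $X^{\mathbf b}\in I_\lambda$ and $X^{\mathbf b}/X_1X_2X_3\notin I_\lambda$. There is exactly one such monomial of each degree in $\Lambda$. The monomials $X^{\mathbf m}X_1^j$ are of this kind, since dividing one of them by $X_2$ or $X_3$ leaves the ideal. For them only $S=\emptyset$ contributes if $j=0$, and only $S=\emptyset$ and $S=\{1\}$ if $j>0$. Therefore
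\begin{equation}\label{nopoles}
H_\lambda(x_0)=0,\qquad H_\lambda\text{ has no poles on }\mathcal R=\{x_0-j\ep_1:\ j\ge0\}.
\end{equation}

Consider the $A_{|\lambda^+|}$-module $M_\lambda\otimes V_1(x_0)$. It needs no completion because $M_\lambda$ is a highest weight module, and it is admissible by \eqref{tri}. Let $m$ be the top vector of $M_\lambda$. The vectors $m\otimes v_x$ are eigenvectors, and
\begin{align*}
F[g](m\otimes v_x)&=m\otimes f[g]v_x,\\
E[g](m\otimes v_x)&=E[g]m\otimes v_x+\ep_1^{-1}\oint\frac{g(z)H_\lambda(z)}{z-x}\;m\otimes v_{x+\ep_1}.
\end{align*}
If $u$ is not a pole of $H_\lambda$, then $E_um=0$. Indeed, by \eqref{EF} this vector is killed by all $F$, and $M_\lambda$ is simple. So for $u,x\in\mathcal R$,
\begin{equation}\label{step}
E_u[g](m\otimes v_x)=\delta_{ux}\,\ep_1^{-1}g(x)H_\lambda(x)\;m\otimes v_{x+\ep_1}.
\end{equation}

The submodule $U$ generated by $m\otimes v_{x_0}$ is spanned by vectors $E_{u_1}\cdots E_{u_r}(m\otimes v_x)$ with $x\in\mathcal R$. Such a vector has weight $H_{\lambda^+}$ only if the $u_i$ are $x,x+\ep_1,\dots,x_0$ in some order. By \eqref{step} it is then proportional to $H_\lambda(x_0)=0$.

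Hence $m\otimes v_{x_0+\ep_1}$, which has weight $H_{\lambda^+}$, is non-zero modulo $U$. It is killed by $F$ modulo $U$. So $M_{\lambda^+}$ is a subquotient of $M_\lambda\otimes V_1(x_0)$, which completes the induction.

\subsection{Filling a plane}

We prove the converse in a form that also applies to junctions.

\begin{lemma}\label{curve}
Consider an admissible module over $K$ for the relations \eqref{rel}, all of whose weights are $n$-particle weights. Let $v$ be an eigenvector of weight $z\phi^h$ that is killed by $F_x$ for all $x\in\C$. Then the restriction of $h$ to $\C$ is $h_\lambda$ for some $\lambda$.
\end{lemma}

The proof occupies this subsection and the next. We first show that a pole always allows boxes to be added, in the spirit of the Frenkel-Mukhin algorithm \cite{FM}.

\begin{lemma}\label{pole}
Let $v$ be an eigenvector of weight $\chi$ in an admissible module. Suppose $F_xv=0$ and $\chi$ has a pole of order $p$ at $x$. Then $E_x[(w-x)^{l-1}]\cdots E_x[w-x]\,E_x[1]\,v\neq0$ for $1\le l\le p$.
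\end{lemma}

\begin{proof}
Apply $F_x[(w-x)^{p-1}]\cdots F_x[(w-x)^{p-l}]$, and move each $F_x$ to the right using \eqref{EF}. Move each resulting $H$ onto $v$ using \eqref{rel}. The result is $v$ times
\[
(-\sigma_3)^{-l}\sum_{\tau\in S_l}\Res_{w_1=x}\cdots\Res_{w_l=x}\;R_\tau(w)\prod_{i=1}^l(w_i-x)^{i-1+p-\tau(i)}\chi(w_i).
\]
Here $R_\tau$ is a product of factors $\phi(w_i-w_j)$. It is regular and non-zero at $w_1=\dots=w_l=x$, because $\phi(0)=-1$. A term vanishes unless $\tau(i)\ge i$ for all $i$. Only the identity permutation survives, and its term is non-zero.
\end{proof}

In the setting of Lemma~\ref{curve}, write in lowest terms
\begin{equation}\label{G}
G(z)=z\phi^{h|_\C}=\frac{\prod_{i=0}^r(z-\zeta_i)}{\prod_{j=1}^r(z-p_j)}.
\end{equation}
Since $G=z+O(z^{-1})$, we have $\sum\zeta_i=\sum p_j$. Write $x\le_3u$ if $u-x\in\Z_{\ge0}\ep_1+\Z_{\ge0}\ep_2$, and define $\le_1$ and $\le_2$ cyclically. Counting zeros and poles with multiplicity, we claim that for each of the three orders
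\begin{equation}\label{hall}
\text{any set $S$ of poles has at least $|S|$ zeros lying above one of its elements.}
\end{equation}

Suppose this fails for $\le_3$, and choose a minimal counterexample $S$. Let $U$ be the set of points above some element of $S$, and $Z_S$ the set of zeros in $U$. By minimality, $S$ lies in one coset of $\Lambda$ and $|Z_S|=|S|-1$. Moreover, a non-empty subset $Z'\subset Z_S$ has at least $|Z'|+1$ elements of $S$ below its members. Otherwise, deleting those elements from $S$ would give a smaller counterexample. Therefore
\begin{equation}
l(x)=\#\{p\in S:\ p\le_3x\}-\#\{\zeta\in Z_S:\ \zeta\le_3x\}
\end{equation}
is positive on $U$ and zero elsewhere.

Let $o(x)$ be the order of the pole of $G$ at $x$, counted negatively for a zero. For $x\in U$ the definition of $l$ gives
\begin{equation}\label{ineq}
l(x)\le o(x)+l(x-\ep_1)+l(x-\ep_2)-l(x-\ep_1-\ep_2).
\end{equation}
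Fix $u\in U$. Go through the finite set $\Omega=\{x\in U:\ x\le_3u\}$ in an order refining $\le_3$, adding $l(x)$ boxes at each $x$. When we reach $x$, the current weight has a pole there whose order is the right side of \eqref{ineq}. The other three neighbours $x+\ep_1$, $x+\ep_2$ and $x+\ep_1+\ep_2$ have not yet been visited.

At each stage, choose an eigenvector in the span of the products of $E$'s with the positions used so far, applied to $v$. This span is $\Gamma$-stable, and it is killed by $F_x$ because of \eqref{EF}. So Lemma~\ref{pole} allows the next step.

It follows that $h+l|_\Omega$ is an $n$-configuration. Its support lies on $\|n\|$ lines, whereas $\Omega$ contains arbitrarily large squares as $u$ grows. This contradiction proves \eqref{hall}.

\subsection{From zeros and poles to a curve}

We now read the zeros and poles of $G$ as the degrees in a generic presentation matrix. This way of encoding a highest weight goes back to \cite{HL}; see \cite{Neg} for quantum toroidal algebras. If $r=0$ then $G=z=H_\emptyset$, so assume $r\ge1$.

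For $d\in\Lambda$, let $X^{[d]}$ be the unique monomial of degree $d$ that is not divisible by $X_1X_2X_3$. Put $X^{[d]}=0$ for $d\notin\Lambda$. Then $X^{[\zeta-p]}$ is non-zero modulo $X_a$ exactly when $p\le_a\zeta$. Consider the $(r+1)\times r$ matrix
\begin{equation}
T_{ij}=\kappa_{ij}\,X^{[\zeta_i-p_j]}
\end{equation}
with generic $\kappa_{ij}\in\C$. Its entries vanish at the origin because \eqref{G} is in lowest terms. The maximal minor omitting row $i$ is homogeneous of degree $-\zeta_i$.

By \eqref{hall} and Hall's marriage theorem, the poles can be matched to distinct zeros above them in the order $\le_a$. So for each $a$, some maximal minor is not divisible by $X_a$.

Let $R$ be $\C[X_1,X_2,X_3]$ with the polynomials in $X_1X_2X_3$ of non-zero constant term inverted. This ring is still graded. Each non-zero minor is a monomial times a unit of $R$. The minors therefore generate $IR$ for a monomial ideal $I$. This ideal has no common factor, so its height is at least two.

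The Hilbert-Burch theorem \cite[Theorem 20.15]{Eis} says that, when the maximal minors generate an ideal of depth at least two, the complex
\begin{equation}
0\to R^r\xrightarrow{\ T\ }R^{r+1}\to IR\to0
\end{equation}
is exact. By the Auslander-Buchsbaum formula, the origin is then not an associated prime of $I$. Hence $I$ is an intersection of monomial ideals primary to the coordinate axes. In other words, $I=I_\lambda$ for some $\lambda$.

The resolution is minimal, with generators of degrees $-\zeta_i$ and relations of degrees $-p_j$. By \eqref{divisor}, $G=H_\lambda$. This proves Lemma~\ref{curve}.

\subsection{Recap, and lowest weight modules}\label{recap}

By Lemmas~\ref{cartan} and~\ref{curve}, any highest weight of $A_n$ is $H_\lambda$ with $|\lambda|=n$. A non-zero proper submodule of a highest weight module would contain another highest weight vector. Its weight would be $H_{\lambda'}$, with $h_{\lambda'}-h_\lambda$ finite and non-zero. This is impossible, since the lines of $h_\lambda$ determine $\lambda$. Together with the induction above, this proves Theorem~\ref{M2}.

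The same arguments apply to right modules and, by \eqref{reflect}, to lowest weight modules. For a line centred at $c$, the possible lowest weights are
\begin{equation}\label{lowest}
-H_\mu(c-z)=(z-c)\phi^{h^-_\mu},\qquad h^-_\mu=\sum_{\text{rows of }\mu}r_{a,\,c+\deg X^{\mathbf m}},\qquad|\mu|=n.
\end{equation}
All of them occur. The Weyl element of $SL_2$ preserves every two-sided ideal of $A$ and reverses the degree. Twisting by it maps the $M_\lambda$ with $|\lambda|=n$ injectively to simple lowest weight $A_n$-modules. The two finite sets of labels have the same size, so this map is onto. We write $M^-_\mu$ for the module of lowest weight \eqref{lowest}.

\section{The classification of junctions}\label{junctions}

\subsection{The leading term}\label{leading}

View a junction as a linear map $O:V^\vee\to B$ on the graded dual of $V$, which is a right $Y_c$-module. Writing $\Delta t=\sum t'\otimes t''$, equation \eqref{junction} becomes
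\begin{equation}\label{dual}
O(\eta)\,t=\sum t'\,O(\eta\,t'').
\end{equation}
The sum is finite, because $t''$ lowers the degree of $\eta$ by $\deg t''$.

Let $d$ be minimal with $O(V_d^\vee)\neq0$. Taking $t=F[g]$ and $\eta\in V_{d-1}^\vee$ gives $O(\eta f[g])=0$. So the degree $d$ component of $O$ involves only primaries. For $\eta\in V_d^\vee$, \eqref{tri} gives
\begin{equation}\label{lead}
O(\eta)E[g]=E[g]O(\eta),\qquad O(\eta)H(z)=H(z)\,O(\eta\,\psi(z)).
\end{equation}
The kernel of $O$ in $V_d^\vee$ is thus stable under $\psi(z)$. Choose an eigenvector $\eta$ modulo this kernel, with weight $\psi_V$. Then $b=O(\eta)\neq0$ satisfies
\begin{equation}\label{borel}
b\,E[g]=E[g]\,b,\qquad b\,H(z)=\psi_V(z)H(z)\,b.
\end{equation}
We now classify the $\psi_V$ for which \eqref{borel} has a non-zero solution.

\subsection{Separating the branes that pass through}\label{necessity}

The position of a brane that passes through is a free parameter. We isolate these parameters by working at a generic point, in the manner of the theory of Harish-Chandra subalgebras \cite{DFO}.

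By \eqref{borel}, moving an element of $\Gamma$ across $b$ identifies the right and left copies of $\Gamma$. Also $C:=A^{\ge0}b=bA^{\ge0}$. Let $\mathfrak a\subset\Gamma$ be the left annihilator of $b$, and $Z$ its zero set. By Lemma~\ref{cartan}, $Z$ is a variety of finite type, and
\begin{equation}\label{Z}
\chi\in Z(K)\ \Longrightarrow\ \text{$\chi$ is an $n$-particle weight and $\psi_V\chi$ is an $n'$-particle weight.}
\end{equation}
The ideal $\mathfrak a$ annihilates all of $C$, from the left and, under our identification, from the right. Hence left weights arising from $C$ lie in $Z$, and right weights lie in $\psi_VZ$.

Choose a component of $Z$ of maximal dimension, with prime ideal $\mathfrak p$. Since $\mathfrak p$ is minimal over $\mathfrak a$, it is the annihilator of some $v\in\Gamma b$. Let $K$ be the algebraic closure of the fraction field of $\Gamma/\mathfrak p$, and $\chi\in Z(K)$ the tautological point. Form
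\begin{equation}
\mathcal N_L=(A_nv)\otimes_{\Gamma/\mathfrak p}K,\qquad\mathcal N_R=K\otimes_{\Gamma/\mathfrak p}(vA_{n'}),
\end{equation}
using the right action of $\Gamma$ in the first case and the left action in the second. The image of $v$ is non-zero in both, because $v$ is not torsion. It is an eigenvector of weight $\chi$ in $\mathcal N_L$ and of weight $\psi_V\chi$ in $\mathcal N_R$. Both modules are admissible by Lemma~\ref{cartan}.

We claim that only finitely many finitely supported functions $u:\C\to\Z$ satisfy $\chi\phi^u\in Z(K)$. Multiplication by $\phi^u$ is an automorphism of $\operatorname{Spec}\Gamma$ defined over $\C$. So the closure of $\chi\phi^u$ is again a component of $Z$ of maximal dimension. If $u\neq u'$ gave the same component, that component would be stable under $\phi^{u-u'}$. It would then contain weights with arbitrarily many poles, contradicting \eqref{Z}. As $Z$ has finitely many components, the claim follows.

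Now act on $v$ with operators $E_x$, $x\in\C$. By the claim, this process terminates on both sides. We obtain eigenvectors
\[
v_L\in\mathcal N_L\ \text{ of weight }\chi\phi^{\pi_L},\qquad v_R\in\mathcal N_R\ \text{ of weight }\psi_V\chi\phi^{-\pi_R},
\]
both killed by every $E_x$ with $x\in\C$. Here $\pi_L,\pi_R$ are finite multisets in $\C$, and both $\chi\phi^{\pi_L}$ and $\chi\phi^{-\pi_R}$ lie in $Z(K)$.

Write $\chi=(z-c)\phi^h$ and $\psi_V\chi=z\phi^{h'}$. The series $\psi_V$ is rational and has complex coefficients. So $h$ and $h'$ agree outside $\C$, where they form a $k$-configuration for some $k$. These are the branes that pass through. Apply Lemma~\ref{curve} to $v_R$ and $v_L$, using the two symmetries of \eqref{rel}. It gives
\begin{equation}
h'|_\C-\pi_R=h_\lambda,\qquad h|_\C+\pi_L=h^-_\mu,
\end{equation}
with $|\lambda|=n'-k$ and $|\mu|=n-k$. Setting $\pi=\pi_L+\pi_R$, we conclude that
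\begin{equation}
\psi_V=\frac{z}{z-c}\,\phi^{h'-h}=\psi_{\lambda;\mu}\,\phi^\pi.
\end{equation}

Applying \eqref{Z} to $\chi\phi^{\pi_L}$ and $\chi\phi^{-\pi_R}$ gives two constraints:
\begin{equation}\label{constraints}
h_\lambda+\pi\ \text{ is a configuration},\qquad0\le\pi\le h^-_\mu.
\end{equation}
The first bounds $\pi$ by the sum of the forward half-lines that complete the rays of $h_\lambda$ to full lines. These half-lines meet the rays of $h^-_\mu$ in finitely many points. So there are finitely many possible $\pi$, which proves Theorem~\ref{main}(a).

\subsection{Away from resonance}

\begin{lemma}\label{nonres}
Suppose $c$ is not resonant and \eqref{sizes} holds. Then a finite multiset $\pi$ satisfying \eqref{constraints} is empty.
\end{lemma}

\begin{proof}
This is clear if $\lambda=\emptyset$ or $\mu=\emptyset$. If $c\notin\Lambda$, the first constraint puts $\pi$ in $\Lambda$ and the second puts it in $c+\Lambda$, so $\pi$ is empty.

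Otherwise we may assume that $N_3$ is the largest of the $N_a$. Write points of $\Lambda$ as $(\alpha,\beta)=\alpha\ep_1+\beta\ep_2$. Then $\ep_3=(-1,-1)$, and both coordinates of $c=(N_3-N_1,N_3-N_2)$ are at least $\operatorname{gap}(c)$. Put $\ell=\|\lambda\|$. By \eqref{lowest}, the support of $h^-_\mu$, and hence that of $\pi$, lies in the region
\[
\max(\alpha,\beta)>\operatorname{gap}(c)-\|\mu\|\ge2\ell.
\]

The rays of $h_\lambda$ start at points with $|\alpha|,|\beta|,|\alpha-\beta|<\ell$. The rays of $h_\lambda+\pi$ lie on the same lines. If one of the latter has direction $1$ and reaches $\alpha\ge2\ell$, it passes through a point $(2\ell,\beta)$ with $|\beta|<\ell$. But both $h_\lambda$ and $\pi$ vanish there. The same argument applies to direction $2$.

So in the region $\max(\alpha,\beta)\ge2\ell$, only rays of direction $3$ contribute to $h_\lambda+\pi$. In that region, the rays of $h_\lambda$ of direction $3$ already cover their lines completely. Hence $\pi=0$.
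\end{proof}

This proves the ``only if'' part of Theorem~\ref{main}(b).

\subsection{Constructing the junctions}

Fix $\lambda,\mu,k$ obeying \eqref{sizes}, and put $\psi_V=\psi_{\lambda;\mu}$. We first solve \eqref{borel}. Let $b_0:M_\lambda\to M^-_\mu$ send the highest weight vector to the lowest weight vector and kill all other graded pieces. Then $b_0E=Eb_0=0$ and $b_0H=\psi_VHb_0$.

Next we add the branes that pass through, one at a time. Suppose $b:M'\to M$ solves \eqref{borel}, and choose $s$ generic. Define a map $M'[a,s]\to M[a,s]$ by
\begin{equation}\label{gamma}
m^{(x)}\mapsto\gamma(x)\,(bm)^{(x)},\qquad\gamma(x+\ep_a)\,\psi_V(x)=\gamma(x),
\end{equation}
with $\gamma\neq0$. By \eqref{drinfeld} it again solves \eqref{borel}. After adding $k_a$ branes of each orientation, we have an $A_{n'}$-module $M'$, an $A_n$-module $M$, and a non-zero solution $b$ in the bimodule $B=\operatorname{Hom}_\C(M',M)$.

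We extend $b$ to a junction by a form of Frobenius reciprocity. Let $W$ be the right Verma module of $Y_c$ generated by $\xi$, with $\xi e_j=0$ and $\xi\psi(z)=\psi_V(z)\xi$. The map $Y^-\to W$, $t\mapsto\xi t$, is bijective. The space $A\otimes W$ is a left $A$-module, and a right $A$-module through $\Delta$.

For homogeneous $t\in Y^-$, \eqref{tri} shows that $(1\otimes\xi)t$ equals $1\otimes\xi t$ plus terms of lower degree in $W$. So as $t$ runs over a homogeneous basis of $Y^-$, the elements $(1\otimes\xi)t$ form a basis of $A\otimes W$ as a left module. Define a left linear map to $B$ by
\[
(1\otimes\xi)t\mapsto b\,t.
\]
By \eqref{tri}, $1\otimes\xi$ satisfies the same relations \eqref{borel} as $b$. Since $A$ is spanned by $A^{\ge0}Y^-$, the map is right linear as well. Its restriction to $1\otimes W$ is a solution $O:W\to B$ of \eqref{dual} with $O(\xi)=b$.

\subsection{Passing to the simple module}

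It remains to show that, for non-resonant $c$, the map $O$ vanishes on the maximal proper submodule $W'\subset W$. It then descends to $W/W'=L(\psi_V)^\vee$.

Suppose not, and let $d\ge1$ be minimal with $O(W'_d)\neq0$. For $\eta\in W'_d$, the map $\beta=O(\eta):M'\to M$ satisfies \eqref{lead}. It commutes with every $E[g]$, and hence with every $E_u$. We show that it has the same shape as $b$.

The modules $M'$ and $M$ are sums of copies of $M_\lambda$ and $M^-_\mu$, labelled by the positions $(x_i)$ of the added branes. Let $u$ be a possible position of the $i$-th brane. By \eqref{drinfeld}, $E_u[1]$ is injective on the sum of the copies with $x_i=u$, and kills the other copies. As $\beta$ commutes with all these operators, it preserves the labels $(x_i)$.

Each block of $\beta$ is therefore a map $M_\lambda\to M^-_\mu$ that commutes with $E$. Let $m$ be the top vector of $M_\lambda$. There are two cases.
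\begin{itemize}
\item If $u$ is not a pole of $H_\lambda$, then $E_um=0$.
\item If $u$ is a pole, then $h_\lambda+[u]$ is a configuration, by Lemmas~\ref{pole} and~\ref{cartan}. Lemma~\ref{nonres} gives $h^-_\mu(u)=0$. The weights of $M^-_\mu$ are $(z-c)\phi^{h^-_\mu-\pi}$ with $0\le\pi\le h^-_\mu$, so $E_u$ vanishes on $M^-_\mu$.
\end{itemize}
In both cases $E_u$ kills the image of $m$. That image is thus a multiple of the lowest weight vector, and the block is a multiple of $b_0$.

It follows that $\beta H(z)=\psi_V(z)H(z)\beta$. Comparing with \eqref{lead} gives $O(\eta\psi(z))=\psi_V(z)O(\eta)$. But the eigenvalue of $\psi_2$ on $W_d$ exceeds its eigenvalue on $\xi$ by $2d$. Hence $O(\eta)=0$, a contradiction. This proves Theorem~\ref{main}(b).

For part (c), note that a junction in a simple module is determined by $b$. Equation \eqref{dual} with $t=F[g]$ expresses $O(\eta f[g])$ through components of lower degree, so all components lie in $AbA$. If $n=0$, then \eqref{borel} says that $bA$ is a highest weight right module of weight $H_\lambda$. By Section~\ref{recap} it is simple, and so it is determined by $\lambda$. If $n'=0$, the same argument identifies $Ab$ with $M^-_\mu$. This completes the proof of Theorem~\ref{main}.

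\subsection{Examples}\label{examples}

\subsubsection{Example: one M2 brane on each side}

Take $n=n'=\delta_3$ and a non-resonant $c=-N\ep_3$, where $N$ need not be an integer. Exactly two simple modules support a junction. The case $k=0$ gives $\lambda=\mu=(\emptyset,\emptyset,\Box)$, and the case $k=\delta_3$ gives the vacuum.

For the vacuum, write $v_x=y^j$ on the right line. Then \eqref{gamma} gives $b\,y^j\propto\frac{j!}{(j-N)!}\,y^{j-N}$, with factorials understood as Gamma functions. Thus $b=\partial_y^N$, the leading term of the Miura operator.

Conversely, \eqref{borel} implies that $b$ commutes with $\partial_y$ and lowers the degree in $y$ by $N$. Among pseudo-differential operators this forces $b\propto\partial_y^N$. Since $b$ determines $O$, the Miura operator is the only pseudo-differential junction in the simple vacuum module, up to scale. This uniqueness holds for every $N$.

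\subsubsection{Example: parallel M5 branes}

A primary of the stack $(0,0,N)$ has weight $\prod_{i=1}^N(z-x_i-\ep_3)/(z-x_i)$ \cite{SV,Pro}. Take any $\chi\in Z(\C)$, and push the divisors of $\chi$ and $\psi_V\chi$ forward to $\C/\Z\ep_3$. The factor $\psi_V$ and the rays of directions $1$ and $2$ drop out, and $[c]$ becomes $[0]$. A ray $r_{3,x}$ contributes $-(1-q_1)(1-q_2)[x]$.

The operator $(1-q_1)(1-q_2)$ is injective on finitely supported functions on $\C/\Z\ep_3$. So \eqref{Z} gives
\begin{equation}
n_3=n_3'.
\end{equation}
M2 branes transverse to the stack cannot end on it, whatever the bimodule. This was expected on physical grounds in \cite{GR}. The argument holds for all $N$, including resonant values.

\subsubsection{Example: a resonance}

Take a single M5 brane, $c=-\ep_3$, with $n=\delta_2$ and $n'=\delta_1$. Then \eqref{sizes} forces $\lambda=(\Box,\emptyset,\emptyset)$ and $\mu=(\emptyset,\Box,\emptyset)$, so
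\[
\psi_{\lambda;\mu}=\frac{(z+\ep_2)(z+\ep_3)}{z\,(z+\ep_3-\ep_1)}.
\]
The product of two free field vertex operators constructed in \cite{GR} is a junction in the Fock module of charge $1/\ep_1-1/\ep_2$. The weight of that module is
\[
\frac{z-\ep_1+\ep_2}{z-2\ep_1}=\psi_{\lambda;\mu}(z)\,\phi(z-\ep_1).
\]
This agrees with Theorem~\ref{main}(a), with $\pi$ consisting of one box.

\section{Conclusions and future directions}\label{future}

Away from resonance, gauge invariance alone forces the $\cW_\infty$ module at a junction to be degenerate and fixes the sizes of its labels. Every module allowed by this rule occurs. For endpoints the classification holds at all M5 charges, and the junction is unique. Several questions remain.
\begin{itemize}
\item At resonant charges we have not determined which multisets $\pi$ satisfying \eqref{constraints} occur. This includes small stacks of M5 branes with M2 branes on both sides.
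\item For general two-sided junctions we have classified the modules $V$, but not the bimodules $B$. It is natural to ask whether the bimodule generated by $b$ is always simple away from resonance.
\item We excluded rational and quadratic values of $\ep_2/\ep_1$. There the lattice $\Lambda$ collapses, or the finiteness in Lemma~\ref{cartan} can fail, and new solutions may appear.
\end{itemize}

\appendix

\section{The coproduct in terms of currents}\label{app}

In the affine Yangian, let $D$ be a Cartan element with $[D,e_j]=e_{j+1}$ and $[D,f_j]=-f_{j+1}$. For $m\ge1$ set
\[
J_{-m}=\frac{\ad_{e_1}^{m-1}e_0}{(m-1)!},\qquad J_m=-\frac{\ad_{f_1}^{m-1}f_0}{(m-1)!}.
\]
There is a coproduct $Y_{c_1+c_2}\to Y_{c_1}\widehat\otimes Y_{c_2}$ \cite{SV}; see also \cite{GRZ,IJZ,COZZ}. Under it $e_0$ and $f_0$ are primitive, and
\begin{equation}
\Delta D=D\otimes1+1\otimes D+\sigma_3\sum_{m\ge1}m\,J_m\otimes J_{-m}+\text{central}.
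\end{equation}

Sort the terms of $\Delta e_{j+1}=[\Delta D,\Delta e_j]$ by the degree of the second factor. The degree zero part of $\Delta e_j$ is $e_j\otimes1$. Since $[J_1,e_j]=\psi_j$, the degree one part $\Xi_j$ obeys
\[
\Xi_0=1\otimes e_0,\qquad\Xi_{j+1}=[1\otimes D,\Xi_j]+\sigma_3\psi_j\otimes e_0.
\]
The solution is $\Xi_j=\oint z^j\psi(z)\otimes e(z)$. In the same way, the degree $-1$ part of $\Delta f_j$ is $1\otimes f_j$, and the degree zero part is $\oint z^jf(z)\otimes\psi(z)$. Finally, $\Delta\psi_j=[\Delta e_j,\Delta f_0]$ gives $\Delta\psi(z)=\psi(z)\otimes\psi(z)+(\ge1)$.

Take $c_1=0$ and $c_2=c$, and multiply the currents $e$ and $\psi$ by $z-c$. In $Y_c$ this gives $A$ centred at $0$, and in $Y_0$ it gives $A$ centred at $c$. The result is \eqref{tri}.

To compare with \eqref{mixed}, translate $z$ so that the factor $z-c$ becomes $z$. Then $t_{0,m}=J_m$ with $J_0=\psi_1$, and $t_{2,0}=[e_2,e_1]$. The sign is fixed by $[t_{2,0},t_{0,1}]=2t_{1,0}=-2e_1$. The $J_m$ are primitive, and so is $e_1$ because $c_1=0$. Using $[e_1,J_m]=-mJ_{m-1}$ we find
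\[
\Delta e_2=e_2\otimes1+1\otimes e_2+\sigma_3\sum_{m\ge1}(2m-1)J_{m-1}\otimes J_{-m}.
\]
One more commutator with $\Delta e_1$ produces the cross term $2\sigma_3\sum_{m\ge1}mJ_{m-1}\otimes J_{-m-1}$. This is \eqref{mixed}.

\end{document}
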